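\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{lmma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thrm]{Remark}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\HH{\mathbb H}
\def\calP{\mathcal P}\def\calC{\mathcal C}\def\calF{\mathcal F}\def\calU{\mathcal U}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Nonparametric estimation for L\'evy processes\\ with completely monotone jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most L\'evy models of mathematical finance have a L\'evy density that is completely monotone on each half-line. Estimation of the density from $n$ equally spaced observations on $[0,T]$ is studied under this assumption alone. A confidence band without tuning parameters is constructed. It is valid in finite samples and, up to a power of $\log T$, it is locally minimax at every process of the class, at low and at high frequency. The minimax error is then evaluated. It is $T^{-1/2+o(1)}$ if and only if $\Delta\re\psi(\log T)=o(\log T)$, where $\psi$ is the characteristic exponent and $\Delta$ is the sampling step. For a fixed step, this covers every process of finite variation. For processes of normal inverse Gaussian type the error is a power of $n$, whose exponent is found in closed form. With a Brownian component it is $\exp\{-(c+o(1))(\log n)^{3/4}\}$, with an explicit $c$.
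\end{abstract}

\section{Introduction}

L\'evy processes entered finance as models of log-prices that keep the independent, stationary increments of Brownian motion and add jumps. Standard examples are the variance Gamma \cite{MCC}, CGMY \cite{CGMY}, normal inverse Gaussian \cite{BN}, hyperbolic \cite{EK} and double exponential \cite{Kou} models. Each of them prescribes, up to a few parameters, the \emph{L\'evy density} $s$, which gives the rate at which jumps of each size occur. One would like to estimate $s$ without choosing among these models, and to know how much accuracy this costs.

Figueroa-L\'opez and Houdr\'e \cite{FH} took up this question. For a density of Besov smoothness $\alpha$ on an interval away from the origin, they proved that a penalized projection estimator built from the jumps in $[0,T]$ has error $T^{-\alpha/(2\alpha+1)}$, and that this order is optimal. Their rates do not cover discrete observations or small jumps. In simulations their estimator was less precise than parametric ones, and they asked how much is lost to a Brownian component.

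Later work has treated discrete observations over smoothness classes. For infinite activity, the rate of \cite{FH} has been recovered when the sampling step decreases like a power of $T$ \cite{FL,CG,DM}, and asymptotic confidence bands are available at high frequency \cite{KK}. For compound Poisson processes the step may stay fixed \cite{Coca}. In general the picture at a fixed step is discouraging. If the characteristic function decays exponentially, as it does for the CGMY and hyperbolic models and whenever there is a Brownian component, the optimal rates over such classes are only \emph{logarithmic} \cite{NR,Gug}; see also \cite{BR,Kappus,Steffen}. The shape constraint of self-decomposability has been studied in \cite{JMV,Trabs}.

All the models listed above have a much stronger property in common: $s$ is completely monotone on each half-line. This defines an infinite-dimensional convex cone of processes, introduced by Rogers \cite{Rogers} and studied in depth by Kwa\'snicki \cite{Kwa}. It places no restriction on the drift, the Brownian coefficient, the jump activity or the moments. To our knowledge the minimax theory of this class has not been developed. We obtain three results.
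\begin{itemize}
\item There is a confidence band for $s$ on the whole line that needs no tuning and is valid for every process of the class and every sample size. Its width obeys a nonasymptotic bound, which also applies to small jumps (Theorem \ref{T1}).
\item At \emph{every} process of the class, the width of the band and the error of the associated estimator equal the local minimax error up to a power of $\log T$ (Theorem \ref{T2}).
\item The minimax error has three regimes, and we find the sharp constant in the exponent in each (Theorem \ref{T3}). At a fixed step, the error is nearly parametric if and only if $\re\psi(u)=o(u)$, and polynomial if and only if $\re\psi(u)=O(u)$. It is always smaller than every power of $1/\log n$.
\end{itemize}
For instance, at a variance Gamma process sampled at a fixed step, giving up the parametric model costs only a power of $\log n$. With a Brownian component, the error is $T^{-1/2+o(1)}$ exactly when $\Delta\log T\to0$.

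It is well known that analytic densities can be estimated at nearly parametric rates \cite{GL}. In Gaussian deconvolution, analyticity in a strip gives errors of order $\exp\{-c\sqrt{\log n}\}$ \cite{BT}. Here the characteristic exponent is itself analytic in a half-plane. It can therefore be extrapolated beyond the frequencies that the data resolve, and this is what raises the power of $\log n$ from $1/2$ to $3/4$.

Several of our tools are borrowed. Fitting L\'evy triplets to the empirical characteristic function is the method of \cite{NR}. Forming a band from all shape-constrained laws that fit the data follows \cite{HS}. Expressing a minimax risk by a modulus of continuity goes back to \cite{DL}, and the use of a heavy-tailed reference law in the lower bound to \cite{Fan}. The evaluation of the modulus is a problem of stable analytic continuation \cite{Tre}. We solve it by superposing harmonic measures of nested slits, in the spirit of the formula of Buyarov and Rakhmanov \cite{BuR} for equilibrium measures.

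The paper is organized as follows. Section \ref{S2} describes the method, and Section \ref{S3} gives the nonasymptotic bound. Section \ref{S4} identifies the local minimax error. Section \ref{S5} evaluates it and treats the financial models. Some remarks are collected in Section \ref{S6}, and all proofs are in Section \ref{S7}.

\section{An estimation method without tuning parameters}\label{S2}

Let $X$ be a real L\'evy process with $\E e^{iuX(t)}=e^{t\psi(u)}$, Brownian coefficient $\sigma\ge0$ and L\'evy density $s$.

\begin{defn}
$X$ has \emph{completely monotone jumps} if $x\mapsto s(x)$ and $x\mapsto s(-x)$ are completely monotone on $(0,\infty)$. The set of exponents $\psi$ of such processes is denoted by $\calP$.
\end{defn}

By Bernstein's theorem, this means that for a measure $\rho$ on $\R\setminus\{0\}$,
\[
s(x)=\int_{\{\lambda x>0\}}|\lambda|e^{-\lambda x}\rho(d\lambda),\qquad \int\frac{\rho(d\lambda)}{1+\lambda^2}<\infty .
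\]
Let $\HH=\{z:\im z>0\}$. The L\'evy--Khintchine formula gives $\psi(u)=\Psi(iu)$ for $u>0$, where, for some real $b$,
\begin{equation}\label{rep}
\Psi(z)=bz+\frac{\sigma^2}{2}z^2+\int\Big(\frac{z}{\lambda-z}-\frac{\lambda z}{1+\lambda^2}\Big)\rho(d\lambda),\qquad z\in\HH
\end{equation}
(see \cite{Rogers,Kwa}). The decay of the characteristic function is governed by
\[
h(u)=-\re\psi(u)=\frac{\sigma^2u^2}{2}+\int\frac{u^2}{\lambda^2+u^2}\,\rho(d\lambda).
\]
In particular,
\begin{equation}\label{dbl}
h(u)\le h(ru)\le r^2h(u)\quad (u>0,\ r\ge1),\qquad |x|s(x)\le Ch(1/|x|),
\end{equation}
with a universal $C$.

We observe $Y_j=X(j\Delta)-X((j-1)\Delta)$, $j=1,\dots,n$, and write $T=n\Delta$. Put
\[
\hat\varphi(u)=\frac1n\sum_{j=1}^ne^{iuY_j},\qquad \ell=\log(4n^9),\qquad
r(u)=6\sqrt{\frac{\ell(1-|\hat\varphi(u)|)}{n}}+\frac{10\ell}{n}.
\]
The confidence set consists of all members of the class that fit $\hat\varphi$ on a fixed grid:
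\[
\calC=\big\{\tilde\psi\in\calP:\ |e^{\Delta\tilde\psi(u)}-\hat\varphi(u)|<r(u)\ \text{ for }u=kn^{-3},\ k=1,\dots,n^6\big\}.
\]
Writing $\tilde s$ for the L\'evy density of $\tilde\psi$, we define the band and the estimator by
\[
\underline s(x)=\inf_{\tilde\psi\in\calC}\tilde s(x),\qquad
\overline s(x)=\sup_{\tilde\psi\in\calC}\tilde s(x),\qquad
\hat s(x)=\min\{\underline s(x),T\}.
\]
The constraints are open, so these are semicontinuous, hence measurable, functions of the data. The truncation at $T$ only serves to control expectations on the event that $\calC$ misses $\psi$.

\section{Risk bounds and confidence bands}\label{S3}

The first result assumes nothing beyond membership in the class.

\begin{thrm}\label{T1}
For every $\psi\in\calP$, $\Delta>0$ and $n\ge1$, the event $\{\psi\in\calC\}$ has probability at least $1-n^{-3}$. On this event $\underline s\le s\le\overline s$ everywhere. Moreover, there are universal constants $C$ and $n_0$ such that on this event, if $n\ge n_0$,
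\begin{equation}\label{width}
\overline s(x)-\underline s(x)\le\frac{C(\log n)^5}{|x|}\bigg(\sqrt{\frac{h(1/|x|)}{T}}+\frac1T\bigg)\exp\Big\{\Delta\, h\Big(\frac{1+\log n}{|x|}\Big)\Big\}
\end{equation}
simultaneously for all $x$ with $n^{-2}\le|x|\le n$ and $\Delta h(1/|x|)\le1$.
\end{thrm}

The bound is parametric, apart from the logarithms and the last factor. That factor is the reciprocal of the modulus of the characteristic function of $Y_1$ at a frequency of only logarithmic size. Since \eqref{width} is simultaneous in $x$, it also bounds the uniform and integrated errors on a window.

\begin{remk}
The bound is informative near the origin, even on a fixed horizon. Take $T=1$ and a CGMY process of index $Y\in(0,2)$. Then $h(1/|x|)$ and $|x|s(x)$ are both of order $|x|^{-Y}$ for $|x|\le1$. Hence the band has \emph{relative} width $O(|x|^{Y/2}(\log n)^5)$ throughout the range $\max\{n^{-2},n^{-1/Y}\log n\}\le|x|\le1$.
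\end{remk}

\section{On the minimax risk for completely monotone L\'evy densities}\label{S4}

Fix $\psi_0\in\calP$, with $h_0=-\re\psi_0$, a point $x\ne0$, and an arbitrarily small $\eta\in(0,1/2]$. We consider the neighborhood and the local minimax error
\[
\calU=\Big\{\psi\in\calP:\sup_{u\in\R}|\psi(u)-\psi_0(u)|\le\eta\Big\},\qquad
R=\inf_{\check s}\sup_{\psi\in\calU}\big(\E_\psi(\check s-s(x))^2\big)^{1/2}.
\]
The infimum is over all functions $\check s$ of $Y_1,\dots,Y_n$. These may depend on $\psi_0$ and $\eta$, whereas $\hat s$ does not.

The difference of two functions of the form \eqref{rep} is analytic in $\HH$, and the data reveal it only on the imaginary axis. This suggests an extremal problem. Let $\calF$ be the set of analytic functions $f$ on $\HH$ such that
\begin{equation}\label{adm}
|f|\le1\ \text{ on }\HH,\qquad |f(iu)|\le T^{-1/2}e^{\Delta h_0(u)}\ \text{ for all }u>0 .
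\end{equation}
Using the boundary values of $f$, define
\[
\Omega=\sup_{f\in\calF}\Big|\int_0^\infty e^{-|x|\lambda}f(\lambda)\,d\lambda\Big|,\qquad L=\tfrac12\log T .
\]

\begin{thrm}\label{T2}
Let $A\ge1$. There are positive constants $c,C,T_0$, depending only on $\psi_0,x,\eta,A$, such that for $T\ge T_0$ and $T^{-A}\le\Delta\le1$,
\[
cL^{-15}\,\Omega\ \le\ R\ \le\ \sup_{\psi\in\calU}\big(\E_\psi(\hat s(x)-s(x))^2\big)^{1/2}\ \le\ CL^{14}\,\Omega .
\]
Moreover, $\overline s(x)-\underline s(x)\le CL^{14}\Omega$ on the event $\{\psi\in\calC\}$, for every $\psi\in\calU$.
\end{thrm}

Thus a single procedure is locally minimax, up to logarithms, at every point of the class. It adapts to the Brownian coefficient, to the jump activity and to the sampling frequency.

\section{Rates of convergence and the models of mathematical finance}\label{S5}

We now evaluate $\Omega$. For $\beta\in(0,2]$ and $z\in\HH\setminus(0,i]$, let
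\[
\gamma_\beta=\frac2\pi\int_0^{\pi/2}\sin^\beta\theta\,d\theta,\qquad
\Phi(z)=-\frac{2i}{\pi}\int_0^1\arsinh\Big(\frac bz\Big)\,\beta b^{\beta-1}db,
\]
with the principal branch of $\arsinh$. For each $t>0$, the equation $\Phi'(z)=t$ has exactly one root $z_t$ in the open first quadrant, and
\[
\kappa_\beta(t)=-\re\{\Phi(z_t)-tz_t\}
\]
lies in $(0,1)$; see Lemma \ref{geom}.

\begin{thrm}\label{T3}
Let $T\to\infty$, with $\Delta=\Delta_T\le1$.
\begin{itemize}
\item[(i)] If $\Delta h_0(L)=o(L)$, then
\[
\log\Omega=-\tfrac12\log T+(1+o(1))\,\Delta\,h_0\Big(\frac{\log T}{\pi|x|}\Big)+O(\log\log T).
\]
\end{itemize}
Suppose next that $h_0$ is regularly varying at infinity with index $\beta\in(0,2]$, and define $B$ by $\Delta h_0(B)=\gamma_\beta L$.
\begin{itemize}
\item[(ii)] If $|x|B/L\to t\in(0,\infty)$, then $\log\Omega\sim-\kappa_\beta(t)L$.
\item[(iii)] If $B/L\to0$, then $\displaystyle\log\Omega\sim-2\Big(\frac{\beta\,|x|\,LB}{\pi(\beta+1)}\Big)^{1/2}$.
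\end{itemize}
If $\Delta\ge T^{-A}$, the same statements hold for $R$ and for the maximal error of $\hat s(x)$ over $\calU$.
\end{thrm}

Under regular variation, case (i) is the case $B/L\to\infty$. So the three cases cover all sampling schemes, up to passing to subsequences. The boundaries between the regimes can be located without regular variation.

\begin{cllry}\label{C1}
Let $\psi_0\in\calP$ be arbitrary, $T\to\infty$ and $T^{-A}\le\Delta\le1$. Then $R=T^{-1/2+o(1)}$ if and only if $\Delta h_0(\log T)=o(\log T)$. If $\Delta$ is fixed, then:
\begin{itemize}
\item[(a)] $R=n^{-1/2+o(1)}$ if and only if $h_0(u)=o(u)$ as $u\to\infty$;
\item[(b)] $R=O(n^{-c})$ for some $c>0$ if and only if $h_0(u)=O(u)$;
\item[(c)] in all cases $R=O(\exp\{-c(\log n)^{3/4}\})$ for some $c>0$.
\end{itemize}
\end{cllry}

Every process of finite variation satisfies $h_0(u)=o(u)$. For the standard models the rates are explicit.

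\begin{cllry}\label{C2}
Let $\Delta\le1$ be fixed.
\begin{itemize}
\item[(a)] If $h_0(u)=O(\log u)$ (Gamma, variance Gamma, compound Poisson), then $R=n^{-1/2}(\log n)^{O(1)}$.
\item[(b)] If $h_0(u)\sim cu^\beta$ with $0<\beta<1$ (CGMY of finite variation), then
\[
R=n^{-1/2}\exp\Big\{(1+o(1))\,c\Delta\Big(\frac{\log n}{\pi|x|}\Big)^\beta\Big\}.
\]
\item[(c)] If $h_0(u)\sim cu$ (normal inverse Gaussian, hyperbolic), then $R=n^{-\gamma+o(1)}$, where
\[
\gamma=\frac1\pi\arccos\frac{\sqrt{\tau^2+4}-\tau}{2},\qquad \tau=\frac{|x|}{c\Delta}.
\]
\item[(d)] If $h_0(u)\sim cu^\beta$ with $1<\beta\le2$, then
\[
\log R\sim-2\Big(\frac{\beta|x|}{\pi(\beta+1)}\Big)^{1/2}\Big(\frac{\gamma_\beta}{c\Delta}\Big)^{\frac1{2\beta}}\Big(\frac{\log n}{2}\Big)^{\frac{\beta+1}{2\beta}}.
\]
In particular, for every process with $\sigma>0$,
\[
\log R\sim-\Big(\frac{8|x|}{3\pi\sigma\sqrt\Delta}\Big)^{1/2}\Big(\frac{\log n}{2}\Big)^{3/4}.
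\]
\end{itemize}
\end{cllry}

\section{Concluding remarks}\label{S6}

\begin{itemize}
\item Within the class $\calP$, the results answer the question of \cite{FH} on the Brownian component. If $\sigma>0$, the error is nearly parametric when $\Delta\log T\to0$. It is a power of $T$ when $\Delta\log T$ has a positive finite limit, and it is larger than every negative power of $T$ when $\Delta\log T\to\infty$.

\item Linear combinations of the coordinates of a multivariate stable or tempered stable process \cite{Ros} have completely monotone jumps. The band therefore applies to each of them. The class does exclude some models, such as those with Gaussian jumps. An empty $\calC$ rejects the class at level $n^{-3}$.

\item We have not optimized the powers of the logarithm or the size of the grid, and we do not discuss numerical implementation. The lower bound perturbs the jumps on both sides of the origin, using a small component with heavy tails. It therefore does not settle the minimax error of subclasses such as subordinators or processes with prescribed exponential moments.
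\end{itemize}

\section{Main proofs}\label{S7}

Replacing $X$ by $-X$, we may assume that $x>0$. For $F$ analytic in $\HH$, put
\[
I_x(F)=\int_\Gamma e^{-xz}F(z)\,dz,
\]
where $\Gamma$ is the segment $[0,i]$ followed by the half-line $i+\R_+$. In all our changes of path, $F$ is polynomially bounded between the two paths, so Cauchy's theorem applies. In particular $\Omega=\sup_{f\in\calF}|I_x(f)|$, and $I_x$ is real on real polynomials. We use the maximum principle for subharmonic functions that are bounded above, with finitely many exceptional boundary points \cite{Ransford}.

\subsection{Proof of the risk bound}

In this subsection $C$ denotes universal constants.

\begin{lmma}\label{inv}
For $\psi\in\calP$, $z\in\HH$ and $x>0$,
\begin{equation}\label{growth}
|\Psi(z)-bz|\le h(1)\,\frac{|z|(1+2|z|^2)}{\im z},\qquad s(x)=\frac1\pi\im I_x(\Psi).
\end{equation}
\end{lmma}

\begin{proof}
The integrand in \eqref{rep} equals $\frac{z}{1+\lambda^2}\big(z+\frac{1+z^2}{\lambda-z}\big)$. This gives the bound, which in turn justifies Fubini's theorem in $I_x(\Psi)$. Moving the path to the real axis shows that $\im I_x(z/(\lambda-z))$ is $0$ for $\lambda<0$ and $\pi\lambda e^{-\lambda x}$ for $\lambda>0$.
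\end{proof}

\begin{lmma}\label{quad}
Let $f$ be analytic in $\HH$ with $|f|\le1$. Let $\Lambda\ge0$, let $q\ge0$ be nondecreasing, and suppose that $\log|f(iy)|\le-\Lambda+q(y)$ for $0<y\le y_3$. Then for $0<y_1<y_2\le y_3$ and real $\xi$,
\[
\log|f(\xi+iy_1)|\le-\Lambda+q(y_2)+\frac{|\xi|}{\pi}\Big(\frac{2\Lambda}{y_1}+\frac{q(y_3)-q(y_2)}{y_2-y_1}+\frac{\Lambda}{y_3-y_1}\Big).
\]
\end{lmma}

\begin{proof}
By symmetry let $\xi>0$. On the boundary of the first quadrant, $\Lambda+\log|f|$ is at most
\[
q(y_2)+\Lambda\mathbf 1_{\R_+}+(q(y_3)-q(y_2))\mathbf 1_{i(y_2,\infty)}+\Lambda\mathbf 1_{i(y_3,\infty)}.
\]
The harmonic measure of $\R_+$ at $\xi+iy_1$ is $\frac2\pi\arctan(\xi/y_1)$. For $y>y_1$, that of $i(y,\infty)$ is at most its value in the right half-plane, which is $\frac1\pi\arctan(\xi/(y-y_1))$.
\end{proof}

The next lemma passes from characteristic functions on the grid to exponents.

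\begin{lmma}\label{red}
Let $n\ge n_0$ and $\psi,\tilde\psi\in\calC$. Let $u_0\in[n^{-1},n^2]$ satisfy $\Delta h(u_0)\le1$, and let $h(u_0)+\ell/T\le H\le2/\Delta$. Put $\varepsilon=(\ell/(TH))^{1/2}$ and $q(y)=\Delta h(u_0y)$. Then, for some real $b'$, the function $g(z)=H^{-1}\{\tilde\Psi(u_0z)-\Psi(u_0z)-b'z\}$ satisfies
\begin{align}
|g(z)|&\le C|z|(1+|z|^2)/\im z, && z\in\HH,\label{ga}\\
|g(iy)|&\le C(1+y)^3\big\{\varepsilon e^{q(y)}+\min(1,\varepsilon^2/y)\big\}, && 0<y\le n.\label{gb}
\end{align}
\end{lmma}

\begin{proof}
Let $a=\ell/n=\Delta H\varepsilon^2$, and note that $\varepsilon\le1$. At a grid point we have $1-|\hat\varphi|\le\Delta h+r$. Hence $r\le6\sqrt{a\Delta h}+6\sqrt{ar}+10a$, and so $r\le12\sqrt{a\Delta h}+56a$.

In the variable $y=u/u_0$ the grid has mesh $\delta\le n^{-2}\le\varepsilon^2$ and extends at least to $n$. By \eqref{dbl}, $q(y)\le(1+y)^2\Delta H$. At grid points, therefore,
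\[
\big|e^{\Delta(\tilde\psi-\psi)(u_0y)}-1\big|\le2re^{q(y)}\le w(y):=136(1+y)\Delta H\varepsilon e^{q(y)} .
\]
The function $w$ is increasing. Since $\Delta H\varepsilon\le(2\ell/n)^{1/2}$, we have $w(1)\le1/10$ for $n\ge n_0$. As long as $w(k\delta)\le1/10$, we can write
\[
\Delta(\tilde\psi-\psi)(u_0k\delta)=2\pi iN_k+e_k,\qquad N_k\in\mathbb Z,\quad |e_k|\le2w(k\delta)\le1/5,
\]
with $N_0=e_0=0$.

For any L\'evy exponent, the L\'evy--Khintchine formula gives $|\psi(u+v)-2\psi(u)+\psi(u-v)|\le2h(v)$. Here $\Delta h(u_0\delta)\le1$ and $\Delta\tilde h(u_0\delta)\le6/5$. Thus
\[
2\pi|N_{k+1}-2N_k+N_{k-1}|\le2+\tfrac{12}5+\tfrac45<2\pi ,
\]
and so $N_k=kN_1$. With $b'=2\pi N_1/(\Delta\delta)$ we obtain, at these grid points,
\begin{equation}\label{grid}
|g(ik\delta)|=|e_k|/(\Delta H)\le C(1+k\delta)\varepsilon e^{q(k\delta)} .
\end{equation}

Take a grid point $y_0\in[1/2,1]$. Then $|g(iy_0)|\le C$. Taking real parts and using \eqref{dbl} gives $\tilde h(u_0)\le CH$. Apply \eqref{growth} to $\Psi(u_0\,\cdot)$ and $\tilde\Psi(u_0\,\cdot)$. This proves \eqref{ga} for $g(z)-b''z$, with some real $b''$. Evaluation at $iy_0$ shows that $|b''|\le C$, and \eqref{ga} follows.

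If $y\le\varepsilon^2$, then \eqref{gb} follows from \eqref{ga}. The same is true if $w(y)>1/10$, because then $(1+y)\varepsilon e^{q(y)}\ge1/2720$. In the remaining case, use \eqref{grid} at the last grid point not exceeding $y$. Between that point and $y$, Cauchy's estimate and \eqref{ga} give $|g'|\le C(1+y^2)/y$. Since $\delta\le\varepsilon^2$, this proves \eqref{gb}.
\end{proof}

In the setting of the lemma, \eqref{growth} and \eqref{gb} yield
\begin{equation}\label{diff}
|\tilde s(x)-s(x)|\le Hu_0|I_{u_0x}(g)|,\qquad \int_0^1|g(iy)|\,dy\le C\varepsilon .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $a=\ell/n$, $\varphi=e^{\Delta\psi}$ and $d=|\hat\varphi(u)-\varphi(u)|$. The variance of $e^{iuY_1}$ is at most $2(1-|\varphi(u)|)$. Apply Bernstein's inequality to the real and imaginary parts. With probability at least $1-4e^{-\ell}$,
\[
d<\sqrt{8a(1-|\varphi|)}+a\le\sqrt{8a(1-|\hat\varphi|)}+d/2+5a,
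\]
and hence $d<r(u)$. A union bound over the $n^6$ grid points proves the coverage.

Now let $\psi,\tilde\psi\in\calC$, and use Lemma \ref{red} with $u_0=1/x$ and $H=h(u_0)+\ell/T$. For a suitable $C$, the function $f(z)=g(z+i)/(C(z+i)^3)$ satisfies $|f|\le1$ on $\HH$, and $|f(iy)|\le\varepsilon e^{q(y+1)}$ for $y\le n-1$. Also $\Lambda=\log(1/\varepsilon)\le\frac12\log n$. Lemma \ref{quad}, with $y_2=y_3=2y_1=\log n$, gives
\[
|f(\xi+iy_1)|\le\varepsilon\, e^{q(1+\log n)}e^{3\xi/\pi},\qquad \xi\ge0 .
\]
Compute $I_1(g)$ along the imaginary axis up to $i(1+y_1)$ and then horizontally. Since $3/\pi<1$, we obtain $|I_1(g)|\le C(\log n)^4\varepsilon e^{q(1+\log n)}$. Finally $H\varepsilon\le(\ell h(u_0)/T)^{1/2}+\ell/T$, so \eqref{diff} gives \eqref{width}.
\end{proof}

\subsection{Proof of the minimax results}

Constants may now depend on $\psi_0,x,\eta,A$, and $T$ is large. The constant function $T^{-1/2}$ belongs to $\calF$, so
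\begin{equation}\label{triv}
\Omega\ge T^{-1/2}/x .
\end{equation}

We need a multiplier that is almost $1$ along $\Gamma$ and small near $0$ and $\infty$. With $N=\lceil4L\rceil$, let
\[
\chi(z)=\Big(1-\Big(\frac{i}{z+i}\Big)^N\Big)\Big(1-\Big(\frac{z}{z+iN^2}\Big)^N\Big)^4 .
\]
For $|w|\le1$ we have $|1-w^N|\le\min(2,N|1-w|)$. Hence, on $\HH$,
\begin{equation}\label{chi1}
|\chi|\le32,\qquad|\chi(z)|\le N^{13}|z|/|z+i|^5 .
\end{equation}
On $[0,i]$ we have $|1-\chi(iy)|\le(1+y)^{-N}+C2^{-N}$. On $i+\R_+$ we have $|1-\chi(z)|\le C2^{-N}$ as long as $|z|\le N^2/3$. Also $2^{-N}\le1/T$. Consequently, if $|F(z)|\le(1+|z|)^3$ on $\HH$ and $|F(iy)|\le CT^{-1/2}$ for $y\le1$, then
\begin{equation}\label{chi2}
|I_x(F)-I_x(\chi F)|\le CT^{-1/2}/L .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Choose $u_0$ with $h_0(u_0)\le1/2$, so that $h(u_0)\le1$ on $\calU$. The substitution $z\mapsto u_0z$ changes $x$ and $\Omega$ only by constant factors, so we write the argument for $u_0=1$. Let $\psi\in\calU\cap\calC$ and $\tilde\psi\in\calC$. Apply Lemma \ref{red} with $H=2$. Since $\log n=O(L)$, we have $\varepsilon\le C(L/T)^{1/2}$.

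Put $F(z)=g(z+i/L)$. By \eqref{diff}, $|\tilde s(x)-s(x)|\le C\varepsilon+2|I_x(F)|$. We claim that
\[
|F(z)|\le CL(1+|z|)^3,\qquad |F(iy)|\le CL(1+y)^3T^{-1/2}e^{\Delta h_0(y)}\quad(y\le n-1).
\]
The first bound is \eqref{ga}. It implies the second when $q(y)>L$, since $q\le\Delta h_0+1/2$. When $q(y)\le L$, \eqref{dbl} and $q(1)\le1$ give $q(y+1/L)\le q(y)+4$, and the second bound follows from \eqref{gb}.

By \eqref{chi1}, $|\chi F|\le CL^{14}/(1+|z|)$. As $n\ge T$, this also gives the second condition in \eqref{adm} for $y>n-1$, up to the factor $CL^{14}$. Thus $\chi F/(CL^{14})\in\calF$. With \eqref{chi2} and \eqref{triv}, we conclude that $|\tilde s(x)-s(x)|\le CL^{14}\Omega$. This bounds the width of the band.

By \eqref{dbl}, $s(x)\le T$ on $\calU$. So the width bounds the error of $\hat s(x)$ on $\{\psi\in\calC\}$. The complementary event adds at most $T^2n^{-3}\le1/T$ to the mean squared error, and \eqref{triv} completes the proof.
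\end{proof}

For the lower bound we turn each $f\in\calF$ into two processes that cannot be told apart.

\begin{lmma}\label{two}
Let $W(z)=z/(z+i)^3$. Then $R\ge cL^{-2}|I_x(Wf)|$ for every $f\in\calF$.
\end{lmma}

\begin{proof}
Multiplying $f$ by a constant of modulus one, we may assume that $\im I_x(Wf)=|I_x(Wf)|$. The function $G(z)=f(z)/(z+i)^3$ is in the Hardy space $H^2(\HH)$, so $G(z)=\pi^{-1}\int\im G(\lambda)(\lambda-z)^{-1}d\lambda$. That is,
\[
W(z)f(z)=\int\frac{z}{\lambda-z}\,\dot\rho(d\lambda),\qquad
|\dot\rho|\le\rho_*:=\frac{d\lambda}{\pi(1+\lambda^2)^{3/2}},
\]
where $\dot\rho(d\lambda)=\pi^{-1}\im G(\lambda)d\lambda$.

For $0\le\theta\le1$, add to the process with exponent $\psi_0$ an independent compound Poisson process with representing measure $\frac\eta4(\rho_*+\theta\dot\rho)\ge0$. Its intensity is at most $\eta/\pi$, so the sum has an exponent $\psi^\theta\in\calU$. Let $s^\theta$ be its L\'evy density. Let $P^\theta$ and $\varphi^\theta$ be the law and the characteristic function of $Y_1$. By Lemma \ref{inv},
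\begin{equation}\label{sep}
s^\theta(x)-s^0(x)=\frac{\eta\theta}{4\pi}|I_x(Wf)| .
\end{equation}

The L\'evy density associated with $\rho_*$ is at least $c/(1+y^2)$, $y\ne0$. The laws of the process with exponent $\psi_0$ at times $\Delta\le1$ form a tight family. Considering the event that the added process jumps exactly once, we get $P^0(dy)\ge c\Delta(1+y^2)^{-1}dy$. By Plancherel's theorem, the chi-square divergence $D$ of $P^\theta$ from $P^0$ therefore satisfies
\begin{equation}\label{chisq}
D\le\frac C\Delta\|\varphi^\theta-\varphi^0\|_{1,2}^2
\le C\Delta\theta^2\sup_{0\le\theta'\le1}\int_0^\infty\big(|K_{\theta'}|^2+|K_{\theta'}'|^2\big)du .
\end{equation}
Here $\|\cdot\|_{1,2}$ is the Sobolev norm of order one and $K_{\theta}(u)=\varphi^{\theta}(u)W(iu)f(iu)$. Finiteness of this norm also shows that $P^\theta-P^0$ has a density, so singular parts play no role.

We have $|\varphi^\theta|\le e^{-\Delta h_0}$. By \eqref{growth} and Cauchy's estimate, $|(\psi^\theta)'(u)|\le C(1+u^2)/u$. We also claim that
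\[
|f'(iu)|\le CL^2u^{-1}T^{-1/2}e^{\Delta h_0(u)} .
\]
If $\Delta h_0(u)>L$, this follows from $|f|\le1$. Otherwise apply Lemma \ref{quad} on the disc $|z-iu|\le u/L^2$, with $\Lambda=L$, $q=\Delta h_0$ and $y_2=y_3=u(1+2/L)$. By \eqref{dbl}, $q(y_2)\le q(u)+C$. So $|f|\le CT^{-1/2}e^{q(u)}$ on the disc, and Cauchy's estimate proves the claim.

These bounds give $|K_\theta|+|K_\theta'|\le CL^2T^{-1/2}/(1+u)$. By \eqref{chisq}, $nD\le C\theta^2L^4$. For $\theta=cL^{-2}$ with a small $c$, the two laws of the sample are within $1/2$ in total variation. Le Cam's two-point bound \cite[Chapter 2]{Tsy} and \eqref{sep} finish the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T2}]
Take $f\in\calF$ with $|I_x(f)|\ge\Omega/2$. By \eqref{chi2} and \eqref{triv}, $|I_x(\chi f)|\ge\Omega/4$ for large $T$. By \eqref{chi1}, $\chi f/(N^{13}W)\in\calF$. Apply Lemma \ref{two} to this function.
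\end{proof}

\subsection{Proof of the rates of convergence}

We use the saddle point method in the following form.

\begin{lmma}\label{saddle}
Let $F$ be analytic near $\zeta_0$, with $F'(\zeta_0)=0$. Let $\Gamma_0$ be a sufficiently short smooth arc through $\zeta_0$ whose direction $d$ there satisfies $\re(F''(\zeta_0)d^2)<0$. Suppose that analytic functions $F_T$ converge uniformly to $F$ near $\zeta_0$, and that $\Lambda\to\infty$. Then $F_T$ has a critical point $\zeta_T\to\zeta_0$, and
\[
\Big|\int_{\Gamma_0}e^{\Lambda F_T}d\zeta\Big|\sim\Big(\frac{2\pi}{\Lambda|F''(\zeta_0)|}\Big)^{1/2}e^{\Lambda\re F_T(\zeta_T)} .
\]
\end{lmma}

\begin{proof}
The point $\zeta_T$ exists by Hurwitz's theorem. Translate the arc by $\zeta_T-\zeta_0$. The two connecting segments contribute exponentially less than the right-hand side. On the translated arc, $\re F_T\le\re F_T(\zeta_T)-c|\zeta-\zeta_T|^2$. Rescaling by $\Lambda^{1/2}$ and dominated convergence give a Gaussian integral.
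\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $q=\Delta h_0$, $u_*=2L/(\pi x)$ and $Q=q(u_*)$. By \eqref{dbl}, $Q=o(L)$. Fix $\delta\in(0,1/4)$.

\emph{Upper bound.} For $f\in\calF$, apply Lemma \ref{quad} with $\Lambda=L$, $y_1=(1+\delta)u_*$, $y_2=(1+2\delta)u_*$ and $y_3=y_1+u_*/\delta$. The coefficient of $|\xi|$ is
\[
x\Big(\frac1{1+\delta}+o(1)+\frac\delta2\Big)\le x\Big(1-\frac\delta4\Big).
\]
Integrating along $[0,iy_1]$ and then horizontally, we get $\Omega\le C_\delta L\exp\{-L+(1+2\delta)^2Q\}$.

\emph{Lower bound.} Choose $M$ such that $(4r/(1+r)^2)^M\le e^{-1}$ for $0<r\le1-\delta/2$. Put $a=\lceil MQ\rceil$, and define $k$ and $u$ by
\[
\pi k/2+a\log2=L-(1-\delta)^2Q,\qquad u=k/x .
\]
Then $a=o(k)$ and $u/u_*\to1$. Let
\[
f(z)=\Big(\frac{2iuz}{(z+iu)^2}\Big)^az^{ik}.
\]
Both factors have modulus at most one on $\HH$, and
\[
|f(iy)|=e^{-L+(1-\delta)^2Q}\Big(\frac{4uy}{(u+y)^2}\Big)^a .
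\]
For $y\ge(1-\delta)u_*$ we have $q(y)\ge(1-\delta)^2Q$ by \eqref{dbl}. For smaller $y$ the last factor is at most $e^{-Q}$. Hence $f\in\calF$.

With $z=u\zeta$, the function $e^{-xz}f(z)$ equals $2^{-a}u^{ik}e^{kF_T(\zeta)}$ near $\zeta=i$, where
\[
F_T(\zeta)=F(\zeta)+\frac ak\log\frac{4i\zeta}{(\zeta+i)^2},\qquad F(\zeta)=i\log\zeta-\zeta .
\]
The point $i$ is critical for both $F$ and $F_T$. Also $F''(i)=i$ and $\re F_T(i)=-\pi/2$.

Integrate along the segment from $0$ to $-\xi_0+i(1-\xi_0)$, with $\xi_0>0$ small, and then along $\zeta=\xi+i(1+\xi)$, $\xi\ge-\xi_0$. On the segment, $\re F=-\arg\zeta-\re\zeta$ is increasing. On the half-line,
\[
\re F+\frac\pi2=\arctan\frac{\xi}{1+\xi}-\xi ,
\]
which is negative for $\xi\ne0$ and tends linearly to $-\infty$. Everywhere on the path $|e^{-xz}f(z)|\le e^{k\re F}$. Since $a=o(k)$, only a short arc around $i$ matters. Lemma \ref{saddle} gives $\Omega\ge c\sqrt L\exp\{-L+(1-\delta)^2Q\}$. As $\delta$ is arbitrary, (i) follows.
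\end{proof}

For (ii) and (iii), let
\[
\omega_b(z)=-\frac2\pi\im\arsinh(b/z).
\]
This is the harmonic measure of the slit $(0,ib]$ in $\HH$. It equals $1$ on the slit, vanishes on the real axis and at infinity, and increases with $b$. For $y>b$, $\omega_b(iy)=\frac2\pi\arcsin(b/y)$. Put
\[
v=\re\Phi=-\int_0^1\omega_b\,\beta b^{\beta-1}db .
\]
Then $v<0$ on $\HH$, and $v$ is nondecreasing along rays from the origin. Moreover,
\begin{equation}\label{vaxis}
v(iy)=-1+\int_0^{y\wedge1}\frac2\pi\arccos(b/y)\,\beta b^{\beta-1}db\ \le\ -1+\gamma_\beta y^\beta,
\end{equation}
with equality for $y\le1$. Note that $\gamma_\beta<1$.

\begin{lmma}\label{geom}
For $t>0$, the function $F(z)=\Phi(z)-tz$ has exactly one critical point $z_t$ in the open first quadrant $\HH_+$. It is nondegenerate, and $-1<\re F(z_t)<0$. There is a piecewise smooth path from $0$, starting along the imaginary axis and ending with a horizontal half-line, that crosses $z_t$ in the direction of steepest descent. On this path $\re F$ stays below $\re F(z_t)$ by a positive margin outside each neighborhood of $z_t$.
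\end{lmma}

\begin{proof}
In $\HH_+$,
\[
\Phi'(z)=\frac{2i}{\pi}\int_0^1\frac{\beta b^{\beta}\,db}{z\sqrt{z^2+b^2}} .
\]
The denominator has argument in $(0,\pi)$, so $\re\Phi'>0$. Thus $v$ increases along horizontal lines in $\HH_+$.

The function $\Phi'$ extends continuously to the two boundary half-lines. Its imaginary part is positive on the real one and negative on the imaginary one. Also $\Phi'\to0$ at infinity, and $z\Phi'\to2i/\pi$ at the origin. Go counterclockwise around $\HH_+\cap\{\epsilon<|z|<1/\epsilon\}$, with $\epsilon$ small, starting at $\epsilon$. Up to small errors, the argument of $\Phi'-t$ moves from $\pi/2$ to $\pi$ on the real side and stays at $\pi$ on the large arc. It then moves to $2\pi$ on the imaginary side and to $5\pi/2$ on the small arc. So $\Phi'-t$ has exactly one zero $z_t$, and it is simple. Let $m=\re F(z_t)<0$.

Two curves of steepest descent leave $z_t$. There is no other critical point, so each leaves every compact subset of $\HH_+$. Choose $\delta>0$ such that both reach the level $m-2\delta$. The set $\{v\le-\delta,\ t\re z\ge\delta\}$ is compact in $\HH_+$. Follow each curve to a point $z$ outside this set with $\re F(z)\le m-2\delta$.

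If $v(z)>-\delta$, continue horizontally to the right, where $\re F\le-t\re z<m-\delta$. Otherwise $t\re z<\delta$. Then continue to the left as far as the imaginary axis, and down to $0$. Along this route $\re F\le v(z)<m-\delta$.

Suppose that both curves are continued in the same direction. Join them along the imaginary axis, or by a vertical segment far to the right. This gives a closed curve that passes once through $z_t$ and on which $\re F<m$ elsewhere. One of the two sectors at $z_t$ in which $\re F>m$ then lies in a bounded component of its complement. This contradicts the maximum principle. Hence one curve leads to $0$ and the other to $+\infty$, and together they form the required path. Finally, $m>v(i0+)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and (iii)]
We have $B\to\infty$. By regular variation and monotonicity,
\begin{equation}\label{rv}
\Delta h_0(By)/L\to\gamma_\beta y^\beta\quad\text{uniformly for $y$ in bounded sets.}
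\end{equation}

\emph{Scaling.} We choose a scale $S$, a large parameter $\Lambda$, a phase $F$, a saddle point $\zeta_0$ and a path $\Gamma'$. In case (ii), take $S=B$ and $\Lambda=L$, with the phase, saddle point and path of Lemma \ref{geom}. In case (iii), note that $\Phi(z)=-ia_\beta/z+O(|z|^{-3})$ at infinity, where $a_\beta=2\beta/(\pi(\beta+1))$. Take
\[
S=(a_\beta LB/x)^{1/2},\qquad\Lambda=xS,\qquad F(\zeta)=-i/\zeta-\zeta,\qquad\zeta_0=e^{i\pi/4},
\]
and let $\Gamma'$ be the ray through $\zeta_0$. Then $S/B\to\infty$. On the ray, $\re F(r\zeta_0)=-(r+1/r)/\sqrt2$, which has a nondegenerate maximum $-\sqrt2$ at $r=1$.

In both cases $\log L=o(\Lambda)$ and $|\log S|=o(\Lambda)$, and the assertion to be proved is $\log\Omega\sim\Lambda\re F(\zeta_0)$. Put
\[
V(\zeta)=\Lambda^{-1}\{Lv(S\zeta/B)-xS\re\zeta\}.
\]
Then $V\to\re F$ locally uniformly on $\Gamma'\setminus\{0\}$, and $V\le-c\re\zeta$. Near the origin, $V$ is controlled by the monotonicity of $v$ along rays. It follows that $\sup_{\Gamma'}V\to\re F(\zeta_0)$. Outside any neighborhood of $\zeta_0$, $V$ eventually stays below this limit by a positive margin.

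\emph{Upper bound.} Let $f\in\calF$. By \eqref{vaxis}, \eqref{rv} and $\gamma_\beta<1$,
\[
\log|f(Bz)|\le(1-o(1))Lv(z)
\]
on the slit $(0,i]$, uniformly in $f$. The function $v$ is bounded, harmonic off the slit, and zero on the real axis. So the inequality holds on all of $\HH$, by the maximum principle. Therefore
\[
|I_x(f)|\le S\int_{\Gamma'}e^{(1-o(1))\Lambda V}|d\zeta|\le\exp\{\Lambda(\re F(\zeta_0)+o(1))\}.
\]

\emph{Lower bound.} For $k,b>0$, define
\[
E_{k,b}(z)=e^{-\pi k/2}\cos\big(k(\arsinh(b/z)+i\pi/2)\big).
\]
On the two sides of the slit $(0,ib]$, the boundary values of $\arsinh(b/z)+i\pi/2$ are real and opposite. So $E_{k,b}$ is analytic in all of $\HH$. Off the slit,
\begin{equation}\label{cheb}
E_{k,b}=\tfrac12e^{-ik\arsinh(b/z)}(1+\varrho),\qquad|\varrho|=e^{-\pi k(1-\omega_b)} .
\end{equation}
In particular $|E_{k,b}|\le e^{-\pi k\omega_b/2}$ on $\HH$.

Let $J=\lceil\log L\rceil$, $b_j=(j/J)^{1/\beta}$ and $k=2(1+\epsilon)L/(\pi J)$, where $\epsilon\to0$ is chosen below. Put
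\[
f(z)=\prod_{j=1}^JE_{k,b_j}(z/B).
\]
Since $\omega_b$ increases with $b$, we have $J^{-1}\sum_j\omega_{b_j}\ge-v$. Hence
\begin{equation}\label{fv}
\log|f(Bz)|\le(1+\epsilon)Lv(z)\le0\quad\text{on }\HH .
\end{equation}

Let $y_*$ solve $\gamma_\beta y_*^\beta=2$. Let $\delta_T\to0$ be the largest error in \eqref{rv} on $[0,y_*]$, and take $\epsilon=\delta_T/|v(iy_*)|$. For $y\le y_*$, \eqref{vaxis} gives
\[
(1+\epsilon)v(iy)\le-1+\gamma_\beta y^\beta-\delta_T\le-1+\Delta h_0(By)/L .
\]
For $y>y_*$ we have $\Delta h_0(By)\ge L$. Thus $f\in\calF$.

Near $\zeta_0$, each $\omega_{b_j}(S\zeta/B)$ is bounded away from one. So in \eqref{cheb} the terms $\varrho$ are $O(e^{-ck})$. Also $J=o(\Lambda)$, and the empirical distribution of the $b_j$ converges to $\beta b^{\beta-1}db$. Consequently $e^{-xS\zeta}f(S\zeta)=e^{\Lambda F_T(\zeta)}$ near $\zeta_0$, with $F_T\to F$ uniformly. In case (iii) this uses $\arsinh w=w+O(w^3)$ and $k\sum_jb_j\sim a_\beta L$.

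By Lemma \ref{saddle}, a short arc around $\zeta_0$ contributes $\exp\{\Lambda(\re F(\zeta_0)+o(1))\}$ to $I_x(f)$ in modulus. By \eqref{fv}, the integrand is at most $e^{\Lambda V}$ on the rest of $\Gamma'$, so that part contributes exponentially less. This proves (ii) and (iii).

The last assertion of the theorem follows from Theorem \ref{T2}, since powers of $L$ are absorbed by the error terms in all three cases.
\end{proof}

\subsection{Some additional proofs}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T2} we may work with $\Omega$. It increases with the function $\Delta h_0$, and adding a constant to that function changes it by a bounded factor.

The sufficiency in the first statement is Theorem \ref{T3}(i). For the necessity, suppose that $d=L+\log\Omega=o(L)$, but that $\Delta h_0(u_*)\ge cL$ along a subsequence. Choose $\Delta'\le\Delta$ with $\Delta'h_0(u_*)=\sqrt{L(|d|+\log L)}$, which is $o(L)$. Theorem \ref{T3}(i), applied with $\Delta'$, gives
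\[
d\ge(1-o(1))\sqrt{L(|d|+\log L)}-O(\log L),
\]
and this is impossible. Part (a) is a special case.

If $h_0(u)\le C(1+u)$, compare with a Cauchy process and use Theorem \ref{T3}(ii). This gives a polynomial rate. Conversely, if $h_0(u)/u$ is unbounded, then $h_0(L)/L\to\infty$ along a subsequence of values of $n$. By \eqref{dbl}, $h_0(u)\ge h_0(L)u^2/L^2$ for $u\le L$. For $u>L$, the second condition in \eqref{adm} is void. So $\Omega$ is at least its value for the Brownian function $h_0(1)u^2$ and the step $\Delta h_0(L)/(h_0(1)L^2)\le\Delta$. For this pair $B=o(L)$, and Theorem \ref{T3}(iii) gives $\log\Omega\ge-o(L)$. This proves (b).

Part (c) follows from $h_0(u)\le h_0(1)(1+u^2)$ and Theorem \ref{T3}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Parts (a) and (b) follow from Theorem \ref{T3}(i). Part (d) follows from Theorem \ref{T3}(iii), because $B\sim(\gamma_\beta L/(c\Delta))^{1/\beta}$. When $\sigma>0$ we have $\beta=2$, $c=\sigma^2/2$ and $\gamma_2=1/2$.

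In (c), $\gamma_1=2/\pi$, so $t=2\tau/\pi$. Integration gives
\[
\Phi(z)=-\frac{2i}\pi\arsinh\frac1z+z\Phi'(z),\qquad\Phi'(z)=\frac{2i}\pi\big(\sqrt{1+z^{-2}}-1\big).
\]
Let $w=\arsinh(1/z_t)$. The saddle point equation reads $\cosh w=1-i\tau$, and $\kappa_1(t)=\frac2\pi|\im w|$. Finally,
\[
2\cos(\im w)=|\cosh w+1|-|\cosh w-1|=\sqrt{\tau^2+4}-\tau .
\]
Since $L\sim\frac12\log n$, Theorem \ref{T3}(ii) gives $\gamma=\kappa_1(t)/2$, as stated.
\end{proof}

\end{document}
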